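# A short proof that BatMan is optimally competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Hajiesmaili, Sitaraman, Mallada, Wong and Wierman showed that their algorithm BatMan has the optimal competitive ratio for online inventory management. We prove the upper bound in half a page, for the same algorithm and the same ratio, by counting savings relative to the maximum price. The proof uses only the inequality $\ln u\ge 1-1/u$ and the fact that no schedule can buy more than the demand plus the capacity. We also give a short, self-contained proof of optimality. Finally, we show that the rate-limited variant BatManRate, as specified in the 2019 preprint, does not attain the claimed ratio, and we give an algorithm that does.

## 1. The theorem and its history

### The problem

Fix a capacity $B>0$ and price bounds $0<m<M$. In each slot $t=1,\dots,T$, a buyer sees a price $p_t\in[m,M]$ and a demand $d_t\ge0$, and then buys $x_t\ge0$. The schedule $x$ is *feasible* if its inventory

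$$b_t(x)=\sum_{s\le t}(x_s-d_s)$$

always lies in $[0,B]$. Its cost is $\operatorname{cost}(x)=\sum_t p_tx_t$, and OPT is the least cost of a feasible schedule. An online algorithm is *$r$-competitive* if its cost is at most $r\cdot\mathrm{OPT}+K$, where $K$ does not depend on the input sequence. This is the definition used in [1].

With $W$ the principal branch of the Lambert function, put

$$\alpha=\Big(1+W\big(-\tfrac{M-m}{eM}\big)\Big)^{-1}>1,\qquad c=\frac M\alpha .$$

The equation defining $W$ gives $(M-c)e^{1/\alpha}=M-m$. Hence $m<c<M$ and

$$\int_m^c\frac{\alpha\,dq}{M-q}=\alpha\ln\frac{M-m}{M-c}=1. \tag{1}$$

Thus the function

$$g(p)=\alpha\ln\frac{M-p}{M-c},\qquad p\in[m,c],$$

decreases from $g(m)=1$ to $g(c)=0$. The reservation function of [1] is $G_{B_i}=B_i\,g$.

### The algorithm

BatMan [1, Algorithm 1] keeps virtual storages, which we call *bins*. Bin $i$ has a size $B_i$ and a reservation price $\xi_i$, which equals $c$ when the bin is opened. Time is divided into *phases*, and each phase starts with a single bin of size $B$. In slot $t$:

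1. Open a bin of size $d_t$. (A bin of size zero has no effect.)
2. Every bin with $\xi_i>p_t$ *orders* the amount $B_i\big(g(p_t)-g(\xi_i)\big)$ and sets $\xi_i\leftarrow p_t$. Let $\hat x_t$ be the total ordered.
3. Buy $x_t=\max\{\hat x_t,\ d_t-b_{t-1}(x)\}$.
4. If $b_t(x)=0$, discard all bins and end the phase.

The last phase ends at slot $T$.

**Theorem 1** ([1, Theorem 1]).

**(a)** BatMan's schedule $x$ is feasible, and $\operatorname{cost}(x)\le\alpha\cdot\mathrm{OPT}+M\,b_T(x)\le\alpha\cdot\mathrm{OPT}+MB$.

**(b)** No online algorithm is $r$-competitive for any $r<\alpha$.

We prove (b) also for randomized algorithms against an oblivious adversary.

### Previous work

The ratio $\alpha$ is the limiting optimal ratio for $k$-min search, found by Lorenz, Panagiotou and Steger [4]. Their work builds on the study of one-way trading by El-Yaniv, Fiat, Karp and Turpin [3].

For storage with arbitrary demands, Englert, Röglin, Spönemann and Vöcking [5] obtained the ratio $\alpha$ in 2009, under the name *economical caching*. They also proved a matching randomized lower bound. Chau, Zhang and Chen [6] analysed a fixed-threshold policy.

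BatMan is due to Yang et al. [1], and [2] is the journal version. Lechowicz et al. [7] generalize the problem to flexible demand and switching costs, without rate limits.

The proof of (a) in [1, §3.2 and Appendix B] splits time into reservation and idle periods and introduces an offline cost function for each reservation period. It modifies a worst-case instance to bound the increments of these functions. It then combines an integral identity with a chain of ratio estimates and an argument by contradiction. Part (b) is quoted from [4].

### What is new

- **A direct proof of Theorem 1(a)** (Section 2). It compares BatMan with an arbitrary feasible schedule through two linear inequalities. It needs no worst-case instance, offline cost function, idle period or ratio estimate. The first inequality is a discrete form of the standard one-way trading identity, which [1] also uses. The simplification comes from counting savings, which reduces the rest of the analysis to one packing step.
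- **A correction for rate limits** (Section 4). We give a counterexample to Theorem 2 of [1], and a short proof that another algorithm achieves $\alpha$ under rate limits.

The lower bound in Section 3 uses the classical descending-price adversary [3, 4]. It is included so that no step rests on a citation.

The detailed comparison above is with [1]. I have not examined the proofs in [2], [5] or [7].

## 2. Proof of Theorem 1(a)

**Feasibility.** Step 3 gives $x_t\ge0$ and $b_t(x)\ge0$. A purchase larger than $\hat x_t$ leaves the inventory empty and ends the phase. So if $b_t(x)>0$, everything bought so far in the phase was ordered by bins. The phase began with empty inventory, and its demand so far is $\sum_iB_i-B$. Therefore

$$b_t(x)=\sum_iB_i\,g(\xi_i)-\Big(\sum_iB_i-B\Big)\le B. \tag{2}$$

**Cost.** Let $y$ be any feasible schedule. Fix a phase $P$, and let $\xi_i^*$ be the final reservation price of its bin $i$. We claim that

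$$\sum_{t\in P}(M-p_t)\,x_t\ \ge\ \alpha\sum_iB_i\,(c-\xi_i^*)\ \ge\ \alpha\sum_{t\in P}(c-p_t)\,y_t. \tag{3}$$

*First inequality.* Say that a unit bought at price $p$ *saves* $M-p$. When bin $i$ lowers its reservation price from $\xi$ to $p$, its order saves

$$(M-p)\,\alpha B_i\ln\frac{M-p}{M-\xi}\ \ge\ \alpha B_i\,(\xi-p),$$

because $\ln u\ge1-1/u$. Over the phase, these bounds telescope to $\alpha B_i(c-\xi_i^*)$. Purchases beyond the orders save a nonnegative amount.

*Second inequality.* Let $s$ be the first slot of $P$. Since $y$ is feasible, every $t\in P$ satisfies

$$y_s+\dots+y_t\ \le\ B+d_s+\dots+d_t .$$

The right side is the total size of the bins open in slot $t$. So we can pack the purchases of $y$ fractionally into the bins, in time order, placing $y_t$ only in bins open in slot $t$. Such a bin has $\xi_i^*\le p_t$. Hence each unit placed in bin $i$ contributes at most $c-\xi_i^*$ to $\sum_{t\in P}(c-p_t)y_t$. The bin receives at most $B_i$ units, and $c-\xi_i^*\ge0$. This proves (3).

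Summing (3) over the phases and using $\alpha c=M$ gives

$$\sum_t(M-p_t)\,x_t\ \ge\ \sum_t(M-\alpha p_t)\,y_t. \tag{4}$$

Since $\sum_t(x_t-y_t)=b_T(x)-b_T(y)$, this is the same as

$$\operatorname{cost}(x)\ \le\ \alpha\operatorname{cost}(y)+M\big(b_T(x)-b_T(y)\big). \tag{5}$$

Taking $y$ optimal completes the proof. ∎

**Remark.** The additive constant improves from $MB$ to $\alpha mB$. Append a slot with price $m$ and no demand. Every reservation price drops to $m$, so BatMan ends full by the identity in (2). Let $y$ fill up too, at extra cost at most $mB$. The last term of (5) then vanishes, so the original schedule satisfies $\operatorname{cost}(x)\le\alpha\cdot\mathrm{OPT}+\alpha mB$.

## 3. Proof of Theorem 1(b)

Fix $n\ge1$. Let $\delta=(c-m)/n$ and $q_j=c-j\delta$ for $0\le j\le n$. Draw $J\in\{0,\dots,n\}$ with

$$\Pr[J\ge j]=\frac{M-c}{M-q_j}.$$

A *round* consists of $n+1$ slots with no demand and prices $q_0,\dots,q_J,M,\dots,M$, followed by one slot with price $M$ and demand $B$. The input is $k$ independent rounds.

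**Offline cost.** Buying $B$ at price $q_J$ in each round gives $\mathbb E[\mathrm{OPT}]\le kB\,\mathbb E[q_J]$. By (1), as $n\to\infty$,

$$\mathbb E[q_J]=c-\delta\sum_{j=1}^n\frac{M-c}{M-q_j}\ \longrightarrow\ c-\frac{M-c}{\alpha}=\frac c\alpha .$$

**Online cost.** Fix a round, and condition on the earlier rounds and on the algorithm's random bits. Let $a_j$ be the amount it buys at price $q_j$ when $J=n$. The capacity forces $\sum_ja_j\le B$. Being online, it buys the same amount $a_j$ whenever $J\ge j$. Its expected saving in the round is therefore

$$\sum_j\Pr[J\ge j]\,(M-q_j)\,a_j\ \le\ (M-c)B.$$

It buys at least $kB$ units in total, so its expected cost is at least $kBM-kB(M-c)=kBc$.

An $r$-competitive algorithm thus satisfies $kBc\le r\,kB\,\mathbb E[q_J]+K$. Letting $k\to\infty$ and then $n\to\infty$ gives $r\ge\alpha$. ∎

## 4. Rate limits

The proof of Theorem 1 is complete. This section concerns the second theorem of [1]. There, feasibility also requires

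$$-\rho_d\le x_t-d_t\le\rho_c$$

for given rates $\rho_c,\rho_d>0$, and the algorithm BatManRate is claimed to be $\alpha$-competitive.

### A counterexample

BatManRate [1, Algorithms 2–4] treats the charging limit as follows. If the bins would order more than $d_t+\rho_c$, it buys exactly $d_t+\rho_c$. It then lowers the reservation prices only as far as the price at which the bins would have ordered that amount. Its other changes to BatMan concern $\rho_d$ and are inactive in the example below.

**Proposition 2.** For all $0<m<M$, there are rates for which BatManRate, as specified in [1], is not $\alpha$-competitive.

*Proof.* Choose an integer $k\ge2$ such that $\varepsilon=1/k$ satisfies $(1-\varepsilon)c>m$. Let $B=\rho_d=1$ and $\rho_c=\varepsilon$, and put

$$v=g^{-1}(\varepsilon)=M-(M-c)e^{\varepsilon/\alpha}.$$

Consider the following round of (price, demand) pairs:

$$(m,0),\quad \underbrace{(v,0),\dots,(v,0)}_{k-1},\quad (M,1).$$

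In the first slot, BatManRate buys $\varepsilon$ and sets its reservation price to $v$. (With a positive tolerance, its bisection routine returns a value below $v$, and the purchases are the same.) It buys nothing at price $v$. It then buys $1-\varepsilon$ at price $M$ and returns to its initial state. Its cost is $A=\varepsilon m+(1-\varepsilon)M$.

Buying $\varepsilon$ in each of the first $k$ slots is feasible and costs $C=\varepsilon m+(1-\varepsilon)v$. From $e^u\ge1+u$ we get

$$\alpha v\le M-\varepsilon(M-c)=M-\varepsilon(\alpha-1)c .$$

Hence

$$A-\alpha C\ \ge\ \varepsilon(\alpha-1)\big((1-\varepsilon)c-m\big)>0 .$$

Repeating the round makes the gap exceed any additive constant. ∎

For example, $M=2$ and $m=2-\sqrt e$ give $\alpha=2$, while $k=2$ gives $A/C\approx2.20$. Proposition 2 concerns the preprint [1]; I make no claim about the corresponding algorithm in [2].

### An optimal algorithm

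For $q\in[m,c]$, call slot $t$ *cheap* if $p_t\le q$. Let $z^q$ be the threshold schedule that buys as much as possible in cheap slots and as little as possible in the others:

$$z^q_t=\begin{cases}d_t+\min\{\rho_c,\ B-b_{t-1}(z^q)\},&p_t\le q,\\[2pt] \max\{0,\ d_t-\rho_d,\ d_t-b_{t-1}(z^q)\},&p_t>q.\end{cases}$$

Our algorithm buys the average

$$x_t=\int_m^c z_t^q\,\frac{\alpha\,dq}{M-q}. \tag{6}$$

This rule is deterministic and online. The integral reduces to a finite sum, because $z_t^q$ changes with $q$ only at the prices seen so far.

Threshold policies for storage appear in [6], and averaging over thresholds goes back to [3]. Without rate limits, (6) may coincide with the algorithm of [5], and I do not claim the rule itself as new in that case.

**Theorem 3.** For all $\rho_c,\rho_d>0$, the schedule (6) is feasible and satisfies (5) for every feasible $y$. It is therefore $\alpha$-competitive, and no online algorithm has a smaller ratio.

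*Proof.* The constraints are linear and each $z^q$ is feasible. By (1), $x$ is an average of the $z^q$, so it is feasible.

Fix $q$. We show that $z^q$ buys at least as much in cheap slots as $y$ does. Put

$$\Delta_t=\sum_{s\le t:\ p_s\le q}(z_s^q-y_s),\qquad e_t=b_t(z^q)-b_t(y).$$

We prove $\Delta_t\ge\max\{0,e_t\}$ by induction, starting from $\Delta_0=e_0=0$.

- In a cheap slot, $\Delta$ and $e$ change by the same amount, so $\Delta_t\ge e_t$. If $z_t^q=d_t+\rho_c$, then $z_t^q\ge y_t$ and $\Delta_t\ge\Delta_{t-1}\ge0$. Otherwise $z^q$ ends the slot full, and $\Delta_t\ge e_t\ge0$.
- In any other slot, $\Delta_t=\Delta_{t-1}$. If $z_t^q=\max\{0,d_t-\rho_d\}$, then $z_t^q\le y_t$ and $e_t\le e_{t-1}$. Otherwise $z^q$ ends the slot empty, and $e_t\le0$.

Thus $\Delta_T\ge0$. Each unit bought in a cheap slot saves at least $M-q$, and every other unit saves at least $0$. Therefore

$$\sum_t(M-p_t)x_t\ \ge\ \alpha\int_m^c\sum_{t:\,p_t\le q}z_t^q\,dq\ \ge\ \alpha\int_m^c\sum_{t:\,p_t\le q}y_t\,dq\ =\ \alpha\sum_t\max\{c-p_t,0\}\,y_t .$$

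This implies (4), and hence (5).

For the lower bound, choose an integer $L\ge B/\min\{\rho_c,\rho_d\}$. Replace each slot in Section 3 by $L$ slots with the same price, dividing its demand equally among them. The offline purchase can then be spread out to respect the rates. The online estimate is unchanged, with $a_j$ now the total bought at price $q_j$. ∎
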